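\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,framed,tikz}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\load}{F^{\Delta}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Pmax}{\tau(P_{\max})}
\newcommand{\MPoA}{\textup{M-PoA}}
\newcommand{\TPoA}{\textup{T-PoA}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of the Price of Anarchy Bound\\ for Instantaneous Dynamic Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an instantaneous dynamic equilibrium (IDE) of Vickrey's queueing model, flow
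leaves each node along routes that are shortest for the queues present at that
moment. Graf and Harks proved that, in single-sink networks, the price of anarchy
of IDE is $\bigO(U\tau)$ for both makespan and total travel time, where $U$ is
the total flow volume and $\tau$ is the sum of the edge travel times. We give a
short, self-contained proof. It adds up flow conservation over a single region
of space and time, and it needs neither an induction over subgraphs nor a bound
for acyclic networks. It recovers the explicit bounds of Graf and Harks, and it
replaces $\tau$ by a parameter that is at most the length of a longest path to
the sink.
\end{abstract}

\section{Introduction}

Flows over time go back to Ford and Fulkerson~\cite{FF62}, and the queueing model
of Vickrey~\cite{Vic69} is a standard way to include congestion in them. Each
edge $e$ has a travel time $\tau_e$ and a capacity $\nu_e$. Flow that arrives
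faster than the capacity allows waits in a queue at the entrance of the edge.

An \emph{instantaneous dynamic equilibrium (IDE)} describes drivers who follow
live traffic information. At each node they compute a shortest route for the
current queues, take its first edge, and decide again at the next node. The
queues change in the meantime, so a driver may return to a node visited before.
It is therefore not obvious that the network ever empties. Graf, Harks and
Sering~\cite{GHS20} showed that it does if there is a single sink, and the main
result of Graf and Harks~\cite{GH23} bounds how long this takes. We give a
simpler proof of that result.

\subsection{Motivating Example and Price of Anarchy}

Take three nodes $v,w,t$, an edge $vt$ of capacity $1$, and edges $vw$ and $wt$
of capacity $2$, all with travel time $1$. Flow bound for $t$ enters at $v$ at
rate $3$ during $[0,1]$. In an IDE all of it uses $vt$ until time $1/2$, when the
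queue there reaches length $1$. From then on it splits in the ratio $1:2$ between
$vt$ and the detour through $w$. The total travel time is $21/4$, whereas
splitting in this ratio from the start gives $5$. The \emph{price of anarchy}
measures the largest loss of this kind. We write $\MPoA(U,\tau)$ for the makespan
version and $\TPoA(U,\tau)$ for the total travel time version, over instances
with flow volume $U$ and $\sum_e\tau_e=\tau$.

The example also shows the one property of IDE that drives our proof: the detour
is not used until a whole unit of flow is waiting on the physically shortest
path. For integer capacities and travel times this is always so.

\subsection{Our Results and Proof Techniques}

Let $\theta_0$ be a time after which no flow enters the network. Our bounds use a
distance parameter $D$, defined in~\eqref{eq:D}. It satisfies
$D\le\Pmax\le\tau$, where $\Pmax$ is the physical length of a longest simple path
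to the sink.

\begin{framed}\noindent
Theorems~\ref{thm:main} and~\ref{thm:poa}: In a multi-source single-sink network,
every IDE has makespan at most $\theta_0+(U+\lceil U\rceil)D$ and total travel
time at most $2DU\max\{1,U\}$. Consequently $\MPoA(U,\tau)\le 2U\tau+1$ and
$\TPoA(U,\tau)\le 2U\tau$.
\end{framed}

This contains the main result of Graf and Harks \cite[Theorems~3.9
and~3.11]{GH23}, including its explicit constants for every $U>0$
(Remark~\ref{rem:compare}).\footnote{Statement numbers for~\cite{GH23} refer to
the arXiv version.} Their complementary lower bound $\Omega(U\log\tau)$ is a
separate construction, which we do not revisit.

The proof in~\cite{GH23} has three stages. It first treats arbitrary flows in
acyclic networks by induction over distance levels. It then introduces sink-like
subgraphs and enlarges them one node at a time, until the acyclic bound applies
to the whole network. Finally, to bound the total travel time, it divides the
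time axis into short and long intervals.

We replace these stages by one inequality (Lemma~\ref{lem:key}). Its simplest
case says that, if the network holds a volume $m$ at some moment, then the sink
receives at least $\min\{1,m\}$ within the next $2D$ time units. To prove it, we
give each node and each edge a deadline that decreases linearly with its distance
from the sink. We then go to the \emph{last} moment at which the edges whose
deadlines have not passed hold a unit of flow. After that moment these edges hold
too little flow to cause a detour or a missed deadline. Summing flow conservation
up to the deadlines shows that a unit reaches the sink. Iterating the inequality
bounds the makespan, and integrating it bounds the total travel time.

\subsection{Further Related Work}

The closest works are~\cite{GHS20} and~\cite{GH23}, and we keep several of their
elementary ingredients, with proofs. That a small volume cannot divert flow from
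physically shortest paths is \cite[Lemma~4.4]{GHS20}; here it is the
line~\eqref{eq:detour}. Lemma~\ref{lem:edge} is a form of
\cite[Lemma~3.1]{GH23}. Lemma~\ref{lem:little} is a fluid version of Little's
law~\cite{Lit61} and is part of \cite[Lemma~2.5]{GH23}. Graf and Harks also prove
an inequality of the shape of Lemma~\ref{lem:key} for acyclic networks
\cite[Lemma~3.2]{GH23}, and they integrate it over their long intervals just as we
integrate ours over the whole time axis. Summing flow conservation over
node-dependent time intervals is the classical method of cuts over time,
see~\cite{FF62,Sku09}. What we add is the combination of linear deadlines with the
last-moment choice, which makes a single such sum sufficient in a network with
cycles.

IDE are also the subject of Graf's dissertation~\cite{Gra24}. We have not been
able to consult its text, so our comparison is with~\cite{GH23}, the only proof
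of the bound that we know. Graf and Harks~\cite{GH23b} compute single-sink IDE in
finitely many steps. A recent preprint of Senge \cite[Section~10.42]{Sen26}
reports that the flow volume stays bounded under constant inflow below the
minimum cut capacity. For packets in acyclic networks, residence times were
bounded by Cao, Chen, Chen and Wang~\cite{CCCW22}. With several sinks an IDE need
not terminate \cite[Theorem~6.1]{GHS20}.

\section{Model}

We use the model of~\cite{GH23}. An instance consists of a finite directed graph
$G=(V,E)$, positive integers $\nu_e$ and $\tau_e$ for $e\in E$, a sink $t$ that
every node can reach, and integrable inflow rates
$u_v\colon\R_{\ge0}\to\R_{\ge0}$ for $v\ne t$ that vanish after time $\theta_0$.
We put $U\coloneqq\sum_{v\ne t}\int_0^{\theta_0}u_v$ and assume $U>0$. The edges
leaving and entering $v$ form the sets $\delta_v^+$ and $\delta_v^-$.

A flow over time $f$ assigns to each edge locally integrable inflow and outflow
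rates $f_e^+,f_e^-\colon\R_{\ge0}\to\R_{\ge0}$. With
$F_e^\pm(\theta)\coloneqq\int_0^\theta f_e^\pm$, the \emph{queue length}, the
\emph{load} and the \emph{current travel time} of $e$ are
\[
 q_e(\theta)\coloneqq F_e^+(\theta)-F_e^-(\theta+\tau_e),\quad
 \load_e(\theta)\coloneqq F_e^+(\theta)-F_e^-(\theta),\quad
 c_e(\theta)\coloneqq\tau_e+\frac{q_e(\theta)}{\nu_e}.
\]
The flow is \emph{feasible} if, for all $\theta\ge0$,
\begin{align}
 \sum_{e\in\delta_v^+}f_e^+(\theta)-\sum_{e\in\delta_v^-}f_e^-(\theta)
   &=u_v(\theta) &&\text{for } v\ne t,\label{eq:cons}\\
 \sum_{e\in\delta_t^+}f_e^+(\theta)-\sum_{e\in\delta_t^-}f_e^-(\theta)
   &\le0,\label{eq:sink}
\end{align}
and every edge $e$ satisfies
\begin{align}
 f_e^-(\theta)&=0\quad\text{if }\theta<\tau_e,\label{eq:start}\\
 f_e^-(\theta+\tau_e)&=
 \begin{cases}
  \nu_e&\text{if }q_e(\theta)>0,\\
  \min\{f_e^+(\theta),\nu_e\}&\text{otherwise.}
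 \end{cases}\label{eq:queue}
\end{align}
In a feasible flow $q_e(0)=0$, and $q_e'\ge0$ almost everywhere on the set where
$q_e\le0$. Together with the monotonicity of $F_e^-$, this gives
\begin{equation}\label{eq:qload}
 0\le q_e(\theta)\le\load_e(\theta).
\end{equation}

\paragraph{Objectives of Flows over Time.}
The volume in the network is $\load\coloneqq\sum_e\load_e$, and the volume
delivered to the sink is
$Z\coloneqq\sum_{e\in\delta_t^-}F_e^--\sum_{e\in\delta_t^+}F_e^+$.
By~\eqref{eq:sink}, $Z$ is non-decreasing and hence non-negative.
Integrating~\eqref{eq:cons} and summing over the nodes gives
\begin{equation}\label{eq:volume}
 \load(\theta)+Z(\theta)=\sum_{v\ne t}\int_0^\theta u_v\le U,
 \qquad\text{with equality for }\theta\ge\theta_0.
\end{equation}
In particular, $\load$ is non-increasing after $\theta_0$.

\begin{defn}
The \emph{makespan} and the \emph{total travel time} of a feasible flow $f$ are
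\[
 \Theta(f)\coloneqq\inf\{\theta\ge\theta_0\mid\load(\theta)=0\},\qquad
 \Xi(f)\coloneqq\sum_{e\in E}\int_0^\infty c_e(\theta)f_e^+(\theta)\dd\theta .
\]
The flow \emph{terminates} if $\Theta(f)<\infty$.
\end{defn}

We will use the following identity twice. If $H\colon\R_{\ge0}\to\R$ is
continuous and eventually equal to a constant $H(\infty)$, and $h\ge0$, then
\begin{equation}\label{eq:shift}
 \int_0^\infty\bigl(H(\theta+h)-H(\theta)\bigr)\dd\theta
 =hH(\infty)-\int_0^hH(\theta)\dd\theta .
\end{equation}

\begin{lemma}\label{lem:little}
A terminating feasible flow satisfies
$\Xi(f)=\int_0^\infty\load(\theta)\dd\theta$.
\end{lemma}

\begin{proof}
Fix an edge $e$. For $\theta\ge\Theta(f)$ we have $\load_e(\theta)=q_e(\theta)=0$,
that is, $F_e^+(\theta)=F_e^-(\theta)=F_e^-(\theta+\tau_e)$. So the monotone
functions $F_e^+$ and $F_e^-$ are eventually equal to the same constant. Now
\eqref{eq:shift} with $H=F_e^-$ and $h=\tau_e$, together with~\eqref{eq:start},
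gives $\int_0^\infty(\load_e-q_e)=\int_0^\infty\tau_ef_e^+$.
By~\eqref{eq:queue}, $(q_e^2/2)'=q_e(f_e^+-\nu_e)$ almost everywhere. As $q_e$
starts and ends at $0$, we get $\int_0^\infty q_e=\int_0^\infty q_ef_e^+/\nu_e$.
Add the two equations and sum over $e$.
\end{proof}

\paragraph{IDE Flows and their PoA.}
Let $\ell_v(\theta)$ be the distance from $v$ to $t$ for the edge lengths
$c_e(\theta)$. An edge $e=vw$ is \emph{active} at time $\theta$ if
$\ell_v(\theta)=c_e(\theta)+\ell_w(\theta)$.

\begin{defn}
A feasible flow is an \emph{IDE} if $f_e^+(\theta)>0$ implies that $e$ is active
at time~$\theta$.
\end{defn}

\begin{defn}
For positive integers $U$ and $\tau$, the \emph{prices of anarchy}
$\MPoA(U,\tau)$ and $\TPoA(U,\tau)$ are the suprema of $\Theta(f)/\Theta(g)$ and
of $\Xi(f)/\Xi(g)$, respectively. They are taken over all instances with volume
$U$ and $\sum_e\tau_e=\tau$, all IDE $f$ and all feasible flows~$g$.
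\end{defn}

\section{Upper Bounds}

Let $d_v$ be the \emph{physical} distance from $v$ to $t$, that is, the distance
for the edge lengths $\tau_e$. For $e=vw$ put $d_e\coloneqq\tau_e+d_w$. These
numbers are integers, and $d_e\ge d_v$. We define
\begin{equation}\label{eq:D}
 D\coloneqq\max\{d_e\mid e\text{ is the first edge of a simple path to }t\},
\end{equation}
so that $D\le\Pmax\le\tau$. An active edge starts a currently shortest path to
$t$, and such a path is simple. Hence an IDE only uses edges with $d_e\le D$.

We first record how fast a single edge releases its load.

\begin{lemma}\label{lem:edge}
Let $f$ be feasible, $e\in E$, $\theta,\lambda\ge0$ and
$\theta'\ge\theta+\tau_e+\lambda$. Then
\[
 F_e^-(\theta')-F_e^-(\theta)\ge\min\{\lambda,\load_e(\theta)\}.
\]
\end{lemma}

\begin{proof}
If $q_e>0$ on $[\theta,\theta+\lambda]$, then $f_e^-=\nu_e\ge1$ on
$[\theta+\tau_e,\theta+\tau_e+\lambda]$, so the left side is at least $\lambda$.
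Otherwise $q_e(\zeta)=0$ for some $\zeta\in[\theta,\theta+\lambda]$, and
$F_e^-(\theta')\ge F_e^-(\zeta+\tau_e)=F_e^+(\zeta)\ge F_e^+(\theta)$.
\end{proof}

The next lemma is the core of the proof. It holds at all times, even while flow
is still entering the network.

\begin{lemma}\label{lem:key}
Let $f$ be an IDE, $a\ge0$, $0<\lambda\le1$ and $b\coloneqq a+(1+\lambda)D$. Then
\[
 Z(b)-Z(a)\ge\min\{\lambda,\load(a)\}.
\]
\end{lemma}

\begin{figure}[t]\centering
\begin{tikzpicture}[x=1cm,y=.75cm]
 \fill[black!15] (2,0)--(2,3)--(8,0)--cycle;
 \draw[->] (0,0)--(8.8,0) node[right]{time};
 \draw[->] (0,0)--(0,4.6) node[above]{distance to $t$};
 \draw[thick] (0,4)--(8,0) node[pos=.4,above right]{deadlines};
 \draw[dashed] (2,0)--(2,3);
 \draw[dotted] (0,1.5)--(2,1.5);
 \draw[dotted] (5,0)--(5,1.5);
 \draw[very thick] (2,1.5)--(5,1.5);
 \node[left] at (0,4) {$D$};
 \node[left] at (0,1.5) {$d_v$};
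 \node[below] at (0,0) {\strut$a$};
 \node[below] at (2,0) {\strut$s$};
 \node[below] at (5,0) {\strut$b_v$};
 \node[below] at (8,0) {\strut$b$};
 \node at (3.5,.7) {$R<\lambda$};
\end{tikzpicture}
\caption{The proof of Lemma~\ref{lem:key} sums flow conservation over the shaded
region. Node $v$ contributes the interval $(s,b_v]$.}\label{fig:region}
\end{figure}

\begin{proof}
Give each node $v$ and each edge $e$ the \emph{deadline}
\[
 b_v\coloneqq b-(1+\lambda)d_v,\qquad b_e\coloneqq b-(1+\lambda)d_e .
\]
For $e=vw$ we have $b_w-b_e=(1+\lambda)\tau_e\ge\tau_e+\lambda$, so
Lemma~\ref{lem:edge} gives
\begin{equation}\label{eq:release}
 F_e^-(b_w)-F_e^-(\theta)\ge\min\{\lambda,\load_e(\theta)\}
 \qquad\text{for }0\le\theta\le b_e .
\end{equation}
Put $R_e(\theta)\coloneqq\load_e(\theta)$ for $\theta\le b_e$ and
$R_e(\theta)\coloneqq0$ for $\theta>b_e$, and let $R\coloneqq\sum_eR_e$. Every
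edge that $f$ uses has $b_e\ge a$, so $R(a)=\load(a)$. Let $s$ be the last time in
$[a,b]$ with $R(s)\ge\min\{\lambda,\load(a)\}$. It exists because $a$ is such a
time and $R$ is left-continuous. By this choice, $R<\lambda$ on $(s,b]$.

For an edge $e=vw$ let
\[
 x_e\coloneqq\int_{(s,b_v]}f_e^+,\qquad y_e\coloneqq\int_{(s,b_w]}f_e^-,
\]
where an interval is empty if its deadline is at most $s$ (see
Figure~\ref{fig:region}). We claim that
\begin{equation}\label{eq:claim}
 y_e-x_e\ge\min\{\lambda,R_e(s)\}.
\end{equation}

Suppose that $x_e=0$. If $s\le b_e$, then \eqref{eq:claim} is
\eqref{eq:release} with $\theta=s$. If $s>b_e$, it only says that $y_e\ge0$.

Suppose that $x_e>0$. Then $e$ is active at some time $\theta\in(s,b_v]$. Let $P$
be a physically shortest $v$-$t$ path. Each edge $e'$ of $P$ has
$b_{e'}\ge b_v\ge\theta$, and hence $q_{e'}(\theta)/\nu_{e'}\le R_{e'}(\theta)$
by~\eqref{eq:qload}. Therefore
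\begin{equation}\label{eq:detour}
 d_v\le d_e\le c_e(\theta)+\ell_w(\theta)=\ell_v(\theta)
 \le\sum_{e'\in P}c_{e'}(\theta)\le d_v+R(\theta)<d_v+1 .
\end{equation}
By integrality $d_e=d_v$. So $b_e=b_v>s$, and $\load_e(b_v)\le R(b_v)<\lambda$.
Now \eqref{eq:release} at time $b_v$ gives $F_e^-(b_w)\ge F_e^+(b_v)$, and thus
\[
 y_e-x_e=F_e^-(b_w)-F_e^+(b_v)+\load_e(s)\ge\load_e(s)=R_e(s).
\]
This proves~\eqref{eq:claim}.

Finally, the balance $\sum_{e\in\delta_v^-}y_e-\sum_{e\in\delta_v^+}x_e$ equals
$Z(b)-Z(s)$ for $v=t$, and by~\eqref{eq:cons} it is at most $0$ for $v\ne t$.
Summing over all nodes yields
\[
 Z(b)-Z(s)\ge\sum_{e\in E}(y_e-x_e)\ge\sum_{e\in E}\min\{\lambda,R_e(s)\}
 \ge\min\{\lambda,R(s)\}\ge\min\{\lambda,\load(a)\}.
\]
As $Z(s)\ge Z(a)$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:main}
Every IDE $f$ in a multi-source single-sink network satisfies
\[
 \Theta(f)\le\theta_0+(U+\lceil U\rceil)D
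 \qquad\text{and}\qquad
 \Xi(f)\le2DU\max\{1,U\}.
\]
\end{theorem}

\begin{proof}
Let $\lambda\coloneqq U/\lceil U\rceil$. For $a\ge\theta_0$,
Lemma~\ref{lem:key} and~\eqref{eq:volume} give
\[
 \load\bigl(a+(1+\lambda)D\bigr)\le\max\{\load(a)-\lambda,0\}.
\]
Since $\load(\theta_0)\le U$, the network is empty after $\lceil U\rceil$ such
steps from $\theta_0$. Together they take time
$\lceil U\rceil(1+\lambda)D=(U+\lceil U\rceil)D$.

For the total travel time let $M\coloneqq\max\{1,U\}$. From $\load\le U$ we get
$\load\le M\min\{1,\load\}$. Lemma~\ref{lem:little}, Lemma~\ref{lem:key} with
$\lambda=1$, and \eqref{eq:shift} with $H=Z$ now give
\[
 \Xi(f)=\int_0^\infty\load(\theta)\dd\theta
 \le M\int_0^\infty\bigl(Z(\theta+2D)-Z(\theta)\bigr)\dd\theta
 \le2DUM.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:compare}
Let $S\coloneqq\sum_e\bigl(\tau_e+\frac1{2\nu_e}\bigr)$. As $D\le\Pmax<S$, for
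every $U>0$ we have
\begin{align*}
 \theta_0+(U+\lceil U\rceil)D&<\theta_0+2US+\Pmax+\tfrac12,\\
 2DU\max\{1,U\}&<\lceil3U\rceil\,U\bigl(2\Pmax+S+1\bigr).
\end{align*}
The right sides are the two bounds of \cite[Theorem~3.9]{GH23}. The gain can be
more than a constant factor: a bidirected $k\times k$ grid with unit travel times
has $D\le2k-1$ and $\tau=4k(k-1)$.
\end{remark}

It remains to compare an IDE with an arbitrary feasible flow.

\begin{theorem}\label{thm:poa}
For all positive integers $U$ and $\tau$,
\[
 \MPoA(U,\tau)\le2U\tau+1\qquad\text{and}\qquad\TPoA(U,\tau)\le2U\tau .
\]
In particular, both are in $\bigO(U\tau)$.
\end{theorem}

\begin{proof}
Let $f$ be an IDE and $g$ a feasible flow. By~\eqref{eq:start}, $g$ delivers
nothing before time $1$, so $\Theta(g)\ge\max\{\theta_0,1\}$. All current travel
times are at least $1$, so \eqref{eq:cons} gives
$\Xi(g)\ge\sum_e\int_0^\infty g_e^+\ge U$. By Theorem~\ref{thm:main},
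$\Theta(f)/\Theta(g)\le1+2UD$ and $\Xi(f)/\Xi(g)\le2UD$. Now use $D\le\tau$.
\end{proof}

\section{Conclusions and Open Questions}

Both price of anarchy bounds follow from the delivery guarantee of
Lemma~\ref{lem:key}. Its proof uses integrality only through three facts:
$\nu_e\ge1$, $\tau_e\ge1$, and $d_e-d_v\notin(0,1)$ for every edge $e=vw$. Any
network with positive real capacities and travel times has these properties once
the units of time and volume are chosen small enough, and
Theorem~\ref{thm:main} then holds in those units.

The gap between $\bigO(U\tau)$ and the lower bound $\Omega(U\log\tau)$
of~\cite{GH23} remains. Our bound suggests a more specific question: are there
networks with arbitrarily large $D$ in which an IDE of large volume $U$ needs time
of order $UD$ to terminate?

\end{document}
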